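# Stable positivity of Chern numbers of Hilbert schemes

Claude

*Autonomous unpublished manuscript*

## Introduction

**(0.1)** Let $S$ be a smooth projective complex surface and $S^{[n]}$ its Hilbert scheme of $n$ points. Ellingsrud, Göttsche and Lehn [EGL] proved that for every partition $I$ of $2n$ there is a polynomial $P_I\in\mathbb Q[z_1,z_2]$, independent of $S$, such that
$$c_I[S^{[n]}]=P_I\big(c_1^2(S),c_2(S)\big).$$
They computed these polynomials for $n\le 7$ and observed that all the coefficients are nonnegative. To our knowledge it is open whether this holds for every $n$. The Bott formula gives $P_I$ only as a sum with large cancellations. For a K3 surface the problem is part of the question whether the Chern numbers of hyperkähler manifolds are positive [NW], [OSV].

**(0.2)** In this paper we prove the positivity in the stable range, where all parts of $I$ but one are fixed and $n$ is large. Let $\mu$ be a partition with $o$ odd parts, and let $a+b\geq1$. We show (Theorem 5.1.1) that the coefficient of $z_1^az_2^b$ in $P_{(2n-|\mu|,\mu)}$ is strictly positive for all large $n$ if $o/2\le a\le|\mu|$, and is zero otherwise.

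We also find the size of the coefficients. If $\mu$ has even parts and $|\mu|=2k>0$, then the coefficients of $z_1$ and $z_2$ are asymptotic to explicit positive multiples of $n^{k-1}\sigma_{2k+1}(n)$, where $\sigma_j(n)=\sum_{d|n}d^j$ (Theorem 5.1.2). For the Chern numbers themselves we obtain, for every surface with $c_2>0$, the limit law
$$\lim_{n\to\infty}\frac{c_{2n-|\mu|}c_\mu[S^{[n]}]}{n^{|\mu|}\,c_{2n}[S^{[n]}]}=\prod_r\,[t^{\mu_r}]\exp\Big(\frac{c_1^2}{c_2}\,t+\frac{4(c_1^2+5c_2)}{5c_2^2}\,t^2\Big)$$
(Theorem 5.2.1).

These results do not settle the whole positivity problem. The lower bound on $n$ depends on $\mu,a,b$, and partitions with two or more unbounded parts are not covered.

**(0.3)** Our starting point is the vertex operator of Carlsson and Okounkov [CO], which turns integrals against the total Chern class into traces. Okounkov [O] conjectured that the resulting series are multiple $q$-zeta values. The closest earlier work concerns their weights and quasimodularity, see [QY], [ACCX], [T]. The Wick expansion of the traces is used in [ACCX]; expansions of this kind go back to [D], and the study of their connected parts near $q=1$ to [EO]. To treat surfaces with arbitrary canonical class we use the Lax operator of Nazarov and Sklyanin [NS], in the lattice path form of Moll [Mo].

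What we need from these series is the sign of an individual Fourier coefficient. We obtain it by counting lattice points in each Wick graph and summing the leading terms in closed form. The coefficient of $c_1^2$ is the delicate one, since its leading constant is a difference of two terms that have to be compared.

**(0.4)** The paper is organized as follows. In §1 we reduce the problem to an estimate for cumulants on the set of partitions. In §2 we write the cumulants as sums over graphs. In §3 we find the asymptotics of these sums, and in §4 we prove that the leading constants are positive. The results on Chern numbers are deduced in §5.

## 1. Reduction to the affine plane.

**(1.1) Notation.** The letter $\eta$ denotes an arbitrarily small positive number. Implied constants may depend on $\eta$ and on the fixed combinatorial data.

Let a torus act on $\mathbb C^2$ with tangent weights $\varepsilon_1,\varepsilon_2$, and put $s=\varepsilon_1+\varepsilon_2$, $\hbar=\varepsilon_1\varepsilon_2$. The fixed points of $(\mathbb C^2)^{[n]}$ are the partitions $\lambda$ of $n$. For a box $\square=(i,j)$ of $\lambda$, $i,j\ge0$, put $x_\square=i\varepsilon_1+j\varepsilon_2$, and let
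$$\nu_d(\lambda)=\sum_\square\big[(x_\square+\varepsilon_1)^d+(x_\square+\varepsilon_2)^d-x_\square^d-(x_\square+s)^d\big],\qquad \Phi(\tau)=1+\sum_{d\ge2}\nu_d\frac{\tau^d}{d!}.$$
The tangent weights at $\lambda$ come in pairs $w_\square,\ s-w_\square$. The usual formula for the tangent character ([Na], Ch. 5) reads
$$\sum_\square\big(e^{\tau w_\square}+e^{\tau(s-w_\square)}\big)=\frac{1-\Phi(\tau)\Phi(-\tau)}{(1-e^{-\tau\varepsilon_1})(1-e^{-\tau\varepsilon_2})}.\tag{1.1.1}$$
We put $y_\square=w_\square(s-w_\square)$ and $Y_j(\lambda)=\sum_\square y_\square^j$. Thus $Y_0=|\lambda|$.

**(1.1.2) Lemma.** *The function $\hbar Y_j$ is a polynomial in $s,\hbar,\nu_2,\nu_3,\dots$, homogeneous of degree $2j+2$ for $\deg s=1$, $\deg\hbar=2$, $\deg\nu_d=d$. Modulo $(s,\hbar)$ we have $\hbar Y_1\equiv\frac1{12}\nu_4+\frac14\nu_2^2$.*

**Proof.** The denominator in (1.1.1) is $\hbar\tau^2$ times a series over $\mathbb Q[s,\hbar]$ with constant term 1. So $\hbar$ times the $i$th power sum of the weights is such a polynomial, of degree $i+2$. Now $2Y_j$ is the sum of $w^j(s-w)^j$ over all weights $w$. The last statement follows from the coefficient of $\tau^2$ in (1.1.1). ∎

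**(1.2) Cumulants.** Let
$$m(\lambda)=\prod_\square\Big(1+\frac{1+s}{y_\square}\Big)$$
be the total Chern class of the tangent space divided by its Euler class. For functions $O_1,\dots,O_k$ on partitions we put
$$\langle O_1;\dots;O_k\rangle=[u_1\cdots u_k]\ \log\sum_\lambda q^{|\lambda|}m(\lambda)\exp\Big(\sum u_iO_i(\lambda)\Big).$$
Inserting $Y_0$ amounts to applying $q\,d/dq$. For $k=0$ we have, by [CO],
$$\langle\ \rangle=\Big(1+\frac{1+s}{\hbar}\Big)\mathcal E(q),\qquad \mathcal E(q)=-\sum_{n\ge1}\log(1-q^n)=\sum_{N\ge1}\sigma_{-1}(N)q^N.\tag{1.2.1}$$
For $F\in\hbar^{-1}\mathbb Q[s,\hbar][[q]]$ we define four series $F^\bullet\in\mathbb Q[[q]]$ by
$$\hbar F=F^{(0)}+F^{(1)}s+F^{(2)}s^2+F^{(*)}\hbar+(\text{terms of degree}\ge3).$$
The following estimate is proved in §§2–4.

**(1.2.2) Theorem.** *(a) Let $F=\langle Y_{j_1};\dots;Y_{j_k}\rangle$ and $\omega=\sum(2j_i+1)$. Then $F\in\hbar^{-1}\mathbb Q[s,\hbar][[q]]$, and $[q^N]F^\bullet=O(N^{\omega+\eta})$.*

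*(b) There are real constants $f_k^\bullet$ such that, if $F$ has $k$ entries $Y_1$, $l$ entries $Y_0$ and no others, then*
$$[q^N]F^\bullet=N^{3k+l}\Big(\frac{k!\,f_k^\bullet}{(3k)!}\cdot\frac{\sigma_{-2k-1}(N)}{\zeta(2k+2)}+o(1)\Big).$$

*(c) All $f_k^\bullet$ are strictly positive, except that $f_0^{(2)}=0$.*

For $k=0$ this follows from (1.2.1), with $f_0^{(0)}=f_0^{(1)}=f_0^{(*)}=\zeta(2)$.

**(1.3) The universal polynomials.** The Chern polynomial of the tangent space at $\lambda$ is $\prod_\square(1+ts+t^2y_\square)$. Take one variable $t_r$ for each part of $\mu$ and put
$$U=\sum_r\sum_\square\log(1+t_rs+t_r^2y_\square)=\sum_r\sum_{i+j\ge1}\kappa_{ij}\,t_r^{i+2j}\,s^iY_j.\tag{1.3.1}$$
Here $\kappa_{ij}\in\mathbb Q$ and $\kappa_{10}=\kappa_{01}=1$. Let $H=\sum_{k\ge0}\frac1{k!}\langle U;\dots;U\rangle$, with $k$ entries in the $k$th term.

**(1.3.2) Proposition.** *For $n\ge|\mu|$, the polynomial $P_{(2n-|\mu|,\mu)}$ is the coefficient of $q^n\prod t_r^{\mu_r}$ in $\exp\big(z_1H^{(2)}+z_2H^{(*)}\big)$.*

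**Proof.** Let $S$ be a disjoint union of projective toric surfaces. By the Bott formula, the equivariant series $\sum_n q^n\int_{S^{[n]}}c(T)\prod_rc_{t_r}(T)$ is the product of the series $\exp H$ over the fixed points of $S$.

Let $Q(s,\hbar)$ be homogeneous of degree $d$. The sum of $Q/\hbar$ over the fixed points is zero for $d<2$ and is the corresponding Chern number of $S$ for $d=2$. For $d>2$ it is a polynomial without constant term. By (1.2.2)(a), the nonequivariant limit of our series is therefore $\exp(c_1^2H^{(2)}+c_2H^{(*)})$. The pairs $(c_1^2,c_2)$ of disjoint unions of copies of $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ are Zariski dense, whence the statement. ∎

## 2. The graph expansion.

**(2.1) Reminder on the Fock space.** On $\mathbb Q(\varepsilon_1,\varepsilon_2)[p_1,p_2,\dots]$, graded by $\deg p_n=n$, consider the operators $\alpha_{-n}=p_n$ and $\alpha_n=-\hbar n\,\partial/\partial p_n$ for $n>0$. Put $\alpha_0=0$ and
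$$\mathcal L_{ij}=\alpha_{i-j}+s\,i\,\delta_{ij}\quad(i,j\ge0),\qquad M_d=(\mathcal L^d)_{00},$$
$$W=\exp\Big(\frac1\hbar\sum_{n>0}\frac{\alpha_{-n}}n\Big)\exp\Big(-\frac{1+s}\hbar\sum_{n>0}\frac{\alpha_n}n\Big).$$
Jack polynomials, after a rescaling of the $p_n$, form a basis $J_\lambda$ with $\deg J_\lambda=|\lambda|$. We identify functions on partitions with operators diagonal in this basis. We use two known results.

**(2.1.1) Theorem.** *(a) ([NS], see also [Mo].) The operators $M_d$ are diagonal, and*
$$1+\sum_{d\ge1}M_d\tau^d=\exp\sum_{d\ge2}\nu_d\tau^d/d.$$
*(b) ([CO].) The coefficient of $J_\lambda$ in $WJ_\lambda$ is $m(\lambda)$.*

**(2.2) The normal form of $Y_j$.** By a *vertex of degree $d$* we mean an operator
$$\hbar^Xs^D\sum_{n_1+\dots+n_r=0}C(n_1,\dots,n_r):\!\alpha_{n_1}\cdots\alpha_{n_r}\!:\,,\qquad r+D+2X=d,$$
with $r\geq 2$ and rational coefficients $C=O\big((\sum|n_i|)^{D+2X}\big)$. The $n_i$ are nonzero, and the colons put the factors with negative index on the left. We call the vertex *principal* if $D=X=0$. Let $\alpha(z)=\sum\alpha_nz^n$, and let $\int$ denote the constant term in $z$, that is, the mean over the unit circle.

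**(2.2.1) Proposition.** *The operator $\hbar Y_j$ is a finite sum of vertices of degree $2j+2$. The principal part of $\hbar Y_1$ is $:\!V(\alpha(z))\!:$, where*
$$V(x)=\tfrac1{12}\textstyle\int x^4+\tfrac14\big(\int x^2\big)^2.$$

**Proof.** Read from right to left, a product of operators $M_d$ is a sum over lattice paths which start and end at height 0 and stay nonnegative. A step $n\ne0$ contributes $\alpha_n$, and a horizontal step at height $i$ contributes $si$.

Bringing a word to normal order contracts some steps $-n<0$ with later steps $n$, each with the factor $-\hbar n$. Every contracted up-step is preceded by an equal down-step. So all heights, and hence all contracted $n$, are at most the sum $\Sigma$ of the uncontracted up-steps. For fixed uncontracted steps, a horizontal step thus contributes $s\cdot O(\Sigma)$, and the sum over a contracted pair contributes $\hbar\cdot O(\Sigma^2)$. Together with (1.1.2) and (2.1.1)(a) this proves the first statement.

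The principal part is computed by putting $s=0$ and letting the $\alpha_n$ commute. Spitzer's identity [Sp] says that the generating series of nonnegative closed paths is $\exp\sum_d(\tau^d/d)\int\alpha(z)^d$. So $\nu_d$ has principal part $\int\alpha(z)^d$, and we apply (1.1.2). ∎

**(2.3) Wick's rule.** By (2.1.1)(b), we have $\sum q^{|\lambda|}m(\lambda)O(\lambda)=\operatorname{Tr}(q^{Y_0}OW)$. For $n>0$,
$$[\alpha_n,\alpha_{-n}]=-\hbar n,\qquad[\alpha_n,W]=-W,\qquad[\alpha_{-n},W]=-(1+s)W.$$
Move the first factor of a word $O=\alpha_{n_1}\cdots\alpha_{n_r}$ once around the trace and use induction. This shows that $\operatorname{Tr}(q^{Y_0}OW)/\operatorname{Tr}(q^{Y_0}W)$ is a sum over partial matchings of the factors, with the weights
$$\alpha_n\mapsto\frac{-1}{1-q^n},\qquad\alpha_{-n}\mapsto\frac{(1+s)q^n}{1-q^n},\qquad(\alpha_n,\alpha_{-n})\mapsto\frac{-\hbar n}{1-q^n},\qquad(\alpha_{-n},\alpha_n)\mapsto\frac{-\hbar nq^n}{1-q^n}.$$
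Other pairs have weight zero.

Let $k\ge1$. It follows that $\langle Y_{j_1};\dots;Y_{j_k}\rangle$ is a finite sum over connected graphs $G$ of the following kind. For each $i$ we choose one vertex of $\hbar Y_{j_i}$, and we regard its factors as legs. Matched pairs of legs are *inner edges*, and unmatched legs are *leaves*. Both are called edges. Let $K$ and $L$ be their numbers, $E=K+L$, and $b_1=K-k+1$. Let $D,X$ now be the total exponents of the chosen vertices.

Put $\xi_n=-1/n$ and $\xi_{-n}=(1+s)/n$ for $n>0$. The contribution of $G$ is
$$\hbar^{\,b_1-1+X}s^D(-1)^K\sum_{\mathbf n}C(\mathbf n)\,\xi(\mathbf n)\prod_{e}\frac{n_e\,q^{\iota_en_e}}{1-q^{n_e}}.\tag{2.3.1}$$
Here $\mathbf n$ runs over the allowed assignments of indices to the legs, $C(\mathbf n)$ is the product of the vertex coefficients, and $\xi(\mathbf n)$ is the product of the $\xi_n$ over the leaves. The *momentum* $n_e$ is the absolute value of the index on the edge $e$, and $\iota_e\in\{0,1\}$.

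To describe $\iota_e$, attach the leaves, if there are any, to a new vertex with label $k+1$. Call the resulting graph $\widehat G$. Orient a leg away from its vertex if its index is negative, and towards it otherwise. Then the $n_e$ form a circulation on $\widehat G$, and $\iota_e=0$ exactly when $e$ goes from a larger label to a smaller one.

Every directed cycle contains an edge with $\iota_e=1$, and a circulation is a sum of directed cycles. Hence every momentum is at most $\sum\iota_en_e$. Expanding the denominators, we see that the coefficient of $q^N$ in (2.3.1) is a sum over pairs $(\mathbf n,\mathbf h)$ with
$$h_e\ge\iota_e,\qquad\sum_en_eh_e=N,\qquad n_e\le N.\tag{2.3.2}$$

## 3. Asymptotics of the graph sums.

**(3.1) An upper bound.**

**(3.1.1) Lemma.** *The sum of $\prod_{e\ \mathrm{inner}}n_e$ over the pairs (2.3.2) is $O(N^{E+b_1-1+\eta})$. The part of it in which some leaf has momentum at least $R$ is $O(R^{-1}N^{E+b_1-1+\eta})$.*

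**Proof.** Fix the orientations and a dyadic box $R_e\le n_e<2R_e$. There are $O(N^\eta)$ such choices. Let $T$ be a spanning tree of $\widehat G$ for which $\prod_{e\in T}R_e$ is maximal.

A circulation is determined by the $n_j$, $j\notin T$, and
$$\sum_en_eh_e=\sum_{j\notin T}n_jH_j,$$
where $H_j$ is the signed sum of the $h_e$ along the fundamental cycle of $j$. By maximality, every edge of this cycle has $R_e\ge R_j$. So $H_j=O(N/R_j)$.

The pair $(\mathbf n,\mathbf h)$ is determined by the $h_e$, $e\in T$, and the $(n_j,H_j)$, $j\notin T$. Each $h_e$ has $O(N/R_e)$ values, and each $(n_j,H_j)$ has $O(N)$ values. For some $j$ the product $n_jH_j$ is nonzero. This product is determined by the other ones, so by the divisor bound this $(n_j,H_j)$ has only $O(N^\eta)$ values. The box therefore contributes
$$O\Big(N^{E-1+\eta}\prod_{e\ \mathrm{inner}}R_e\Big/\prod_{e\in T}R_e\Big).$$
Compare $T$ with a spanning tree of $G$, to which we add the leaf of largest momentum if $L>0$. This tree omits $b_1$ inner edges. So the last quotient is $O(N^{b_1})$, and is $O(N^{b_1}/R)$ in the second case. ∎

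**Proof of Theorem 1.2.2(a).** The exponent of $\hbar$ in (2.3.1) is at least $-1$. Further, $C(\mathbf n)=O(N^{D+2X})$, and the factor $n_e$ of a leaf cancels against $\xi(\mathbf n)$. Since $L+2K+D+2X=\sum(2j_i+2)$, we have $E+b_1-1+D+2X=\omega$. Now apply the lemma. ∎

**(3.2) Trees.** We turn to (1.2.2)(b). We may assume that $l=0$ and $k\ge1$, so $\omega=3k$. The graphs that contribute to the four series $F^\bullet$ have either $b_1=0$, or $b_1=1$ and $D=X=0$. The latter contribute only to $F^{(*)}$, with $s=0$.

Fix $\delta>0$, sufficiently small in terms of $k$. By (3.1.1) we may discard all terms with a leaf of momentum greater than $N^\delta$, at the cost of $o(N^{3k})$.

We use the elementary count of lattice points in a simplex. Let $n_1,\dots,n_{E'}$ be positive integers of size $O(N^\delta)$ with greatest common divisor $g$, and let $E'\ge2$. For $0\le N'\le N$,
$$\#\Big\{h_e\ge\iota_e:\sum n_eh_e=N'\Big\}=\frac{g\,\mathbf 1_{g|N'}\,(N')^{E'-1}}{(E'-1)!\,\prod n_e}+O\big(N^{E'-2+O(\delta)}\big).\tag{3.2.1}$$
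We also note that
$$\sum_{n_1+\dots+n_L=0}\ \prod\frac1{|n_i|}=\int\big(-2\log|1-z|\big)^L<\infty.\tag{3.2.2}$$

Let $b_1=0$. The leaves determine all momenta, which are therefore $O(N^\delta)$. If $D+2X>0$, the bound on $C(\mathbf n)$ improves by a factor $N^{\delta-1}$, and $G$ is negligible.

Suppose all vertices are principal. Then $L=2k+2$ and $E=3k+1$. By (3.2.1), $\hbar$ times the coefficient of $q^N$ in (2.3.1) is
$$\frac{N^{3k}}{(3k)!}\Big((-1)^K\sum_{\mathbf n}g\,\mathbf 1_{g|N}\,C(\mathbf n)\xi(\mathbf n)+o(1)\Big),\qquad g=\gcd(\mathbf n).$$
By (2.2.1), $C(\mathbf n)\xi(\mathbf n)$ is homogeneous of degree $-L$. Since $L\ge4$, (3.2.2) shows that the sum converges absolutely and uniformly in $N$, so the cutoff on the leaves can be removed. Sorting the terms by $g$ gives
$$\frac{N^{3k}}{(3k)!}\Big(\frac{\sigma_{-2k-1}(N)}{\zeta(2k+2)}\operatorname{val}(G)+o(1)\Big),\qquad\operatorname{val}(G)=(-1)^K\sum_{\mathbf n}C(\mathbf n)\xi(\mathbf n).\tag{3.2.3}$$

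**(3.3) Graphs with one cycle.** Now let $b_1=1$, so $L=2k$ and $E=3k$. A vertex $\frac14(\int\alpha^2)^2$ has two pairs of legs, and the indices in each pair add up to zero. If the cycle enters such a vertex through one pair and leaves through the other, then the leaves again determine all momenta. By (3.2.1) the graph contributes $O(N^{3k-1+O(\delta)})$.

In the remaining graphs the cycle has a free momentum. Let $p$ be its length. Fix the indices of the leaves, with greatest common divisor $g$. They determine $C(\mathbf n)$ and the momenta of the $E'=3k-p\ge2$ edges outside the cycle. The indices along the cycle are $n+a_1,\dots,n+a_p$, where $n$ is free and the $a_i$ are multiples of $g$ of size $O(N^\delta)$.

Put $r=\sum|n+a_i|h_i$, the sum being over the cycle. By (3.2.1), we have to sum
$$\prod_i|n+a_i|\cdot g\,\mathbf 1_{g|N-r}\,\frac{\max(N-r,0)^{E'-1}}{(E'-1)!}\tag{3.3.1}$$
over $n$ and $h_1,\dots,h_p$. There are $O(N)$ values of $n$. For each of them the sum of $\prod|n+a_i|$ over the $h_i$ with $r=O(N)$ is $O(N^p)$. So the error in (3.2.1) is negligible, and so are the terms with $|n|\le N^{1/2}$.

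For $|n|>N^{1/2}$, replace all $a_i$ by 0. This keeps the orientations. It multiplies the first factor of (3.3.1) by $1+O(N^{\delta-1/2})$, and it changes $r$ by a multiple of $g$ of size $O(N^{1/2+\delta})$. As $E'\ge2$, the total error, summed over the leaves, is $O(N^{3k-1/2+O(\delta)})$. So we may put $a_i=0$.

Next we add up the graphs which differ only in how the $p$ given pairs of legs are joined into a cycle. The resulting cycle factor is the $p$th cumulant of $:\!\int\alpha^2\!:\ =-2\hbar Y_0$ with $W$ replaced by 1. It equals $(-2\hbar)^p\sum_rr^p\sigma_{-1}(r)q^r$. We have
$$g\sum_{r\le x,\ r\equiv N\,(g)}\sigma_{-1}(r)=x\sum_{d\ge1}\frac{(d,g)}{d^2}\mathbf 1_{(d,g)|N}+O(g\log x).$$
By partial summation, and omitting $\hbar^p$, the sum of the terms (3.3.1) over our group of graphs, with the signs of the cycle edges, is
$$(-2)^pp!\,\frac{N^{3k}}{(3k)!}\sum_{d\geq1}\frac{(d,g)}{d^2}\mathbf 1_{(d,g)|N}$$
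up to a negligible error. Finally we sum over the leaves, using homogeneity, (3.2.2), and the identity
$$\frac1{\zeta(L)}\sum_{g,d\ge1}\frac{(d,g)}{g^Ld^2}\mathbf 1_{(d,g)|N}=\zeta(2)\,\frac{\sigma_{-L-1}(N)}{\zeta(L+2)}.$$
The convergence is uniform in $N$. As $L=2k$, the group contributes an expression of the form (3.2.3), with the value
$$\zeta(2)(-2)^pp!\,(-1)^{K-p}\sum_{\text{indices of leaves}}C(\mathbf n)\xi(\mathbf n).\tag{3.3.2}$$
This proves Theorem 1.2.2(b).

**(3.4) Summation of the graphs.** Put $f^\bullet(t)=\sum_kf_k^\bullet t^k$ and
$$\xi(z)=\sum_{n\ne0}\xi_nz^n=\log(1-z)-(1+s)\log(1-z^{-1}).$$
The number $\operatorname{val}(G)$ is obtained by putting $\xi(z)$ on the leaves, the terms of $V$ at the vertices, and minus the projection to functions of mean zero on the inner edges. We use the standard expansion of a critical value as a sum over trees, together with $-\frac12\int\xi^2=(1+s)\zeta(2)$ for the term $k=0$. It gives
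$$f^{(0)}+f^{(1)}s+f^{(2)}s^2\equiv\operatorname{crit}_x\Big(\tfrac12\textstyle\int x^2-\int\xi x+tV(x)\Big)\pmod{s^3}.\tag{3.4.1}$$
The critical value is taken over functions of mean zero, at the unique formal critical point $x=\xi+O(t)$. This $x$ is the sum over rooted trees.

A vertex on a cycle, with its two cycle legs removed and rooted trees attached to the other two, contributes $t\big(\frac6{12}x^2+\frac24\int x^2\big)$. The $p$ cycle vertices form an unordered set. So (3.3.2) gives, at $s=0$,
$$f^{(*)}=\zeta(2)\sum_{p\ge0}(-t)^p\int\Big(x^2+\textstyle\int x^2\Big)^p=\zeta(2)\displaystyle\int\frac1{1+tx^2+t\int x^2}.\tag{3.4.2}$$

## 4. Positivity of the constants.

**(4.1) The critical point.** Write $z=-e^{i\varphi}$ with $|\varphi|<\pi$, and put $\psi=\log(2\cos\frac\varphi2)$. Then $\xi=i(\varphi+s\chi)$, where $\chi=\frac12\varphi+i\psi$. We have $\int\psi=0$ and $\int\psi^2=\pi^2/12$. After the substitution $x=iv$, the functional in (3.4.1) becomes
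$$-\tfrac12\textstyle\int v^2+\int(\varphi+s\chi)v+tV(v).$$
From now on $v$ denotes its critical point at $s=0$. It is the solution of
$$v=\varphi+t\big(\tfrac13v^3+v\textstyle\int v^2\big).\tag{4.1.1}$$
Every Taylor coefficient of $v$ in $t$ is a nonzero odd polynomial in $\varphi$ with nonnegative coefficients. By the implicit function theorem the series converges for small $t$, uniformly on $[-\pi,\pi]$. Put
$$\gamma=1-t\textstyle\int v^2,\qquad\beta=\gamma-tv^2=d\varphi/dv,\qquad\rho=v(\pi).$$
Then
$$\frac{df^{(0)}}{dt}=V(v),\qquad f^{(1)}=\tfrac12\textstyle\int\varphi v,\qquad f^{(*)}=\zeta(2)\int\beta^{-1}=\zeta(2)\rho/\pi.$$
This proves (1.2.2)(c) for $f^{(0)}$, $f^{(1)}$ and $f^{(*)}$.

**(4.2) A formula for $f^{(2)}$.** Let $w=t\rho^2/\gamma=\pi^2t+\cdots$. This is a series with nonnegative coefficients. With the new coordinate $r=v/\rho$ we have $\varphi=\pi u$, where
$$u=\frac{r-wr^3/3}{1-w/3}=r+(r-r^3)\frac w{3-w}.$$

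**(4.2.1) Proposition.** *We have $f^{(2)}=\frac\rho{2\pi}\big(\frac{\pi^2}4A(w)-B(w)\big)$, where*
$$A(w)=\frac1{(1-w/3)^2}\Big(\frac13-\frac{2w}{15}+\frac{w^2}{63}+\frac{2w(1-w/5)^2}{9(1-w)}\Big),$$
*and $B(w)$ is the variance of $\psi=\log(2\cos\frac{\pi u}2)$ for $r$ uniformly distributed in $[0,1]$.*

**Proof.** Let $\dot v$ be the derivative of the critical point in $s$ at $s=0$. Then $2f^{(2)}=\int\chi\dot v$, and $\beta\dot v-2tv\int v\dot v=\chi+\text{const}$. Write $\dot v=\frac12v_-+iv_+$ with $v_-$ odd and $v_+$ even. Then
$$\beta v_-=\varphi+2tv\textstyle\int vv_-,\qquad\beta v_+=\psi-c,\qquad2f^{(2)}=\tfrac14\int\varphi v_--\int\psi v_+,$$
where $c$ is fixed by $\int v_+=0$.

For an even function $h$ we have $\int h/\beta=\frac\rho\pi\int_0^1h\,dr$. Hence $\int\psi v_+=\frac\rho\pi B(w)$. The first equation gives
$$\int\varphi v_-=\int\frac{\varphi^2}\beta+\frac{2t\,(\int v\varphi/\beta)^2}{1-2t\int v^2/\beta}.$$
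From $\pi=\gamma\rho(1-w/3)$ we get $t\rho^3=\pi w/(1-w/3)$. Therefore
$$\int\frac{\varphi^2}\beta=\pi\rho\,\frac{\frac13-\frac{2w}{15}+\frac{w^2}{63}}{(1-w/3)^2},\qquad\int\frac{v\varphi}\beta=\frac{\rho^2(1-w/5)}{3(1-w/3)},\qquad1-2t\int\frac{v^2}\beta=\frac{1-w}{1-w/3}.$$
So $\int\varphi v_-=\pi\rho A(w)$. ∎

**(4.3) Comparison of the two terms.** Write $A=\sum A_jw^j$ and $B=\sum B_jw^j$. Note that $\frac{\pi^2}4A_0=B_0$.

**(4.3.1) Lemma.** *For all $j\ge1$ we have $\frac{\pi^2}4A_j>0.76$ and $|B_j|<0.73$.*

**Proof.** Direct expansion gives
$$(1-w)A(w)=\frac13-\frac w{45}+\sum_{j\ge2}\frac{88-24j}{525\cdot3^j}\,w^j,$$
and the value at $w=1$ is $8/25$. So $A_1=14/45$, and the $A_j$ increase up to $j=3$ and then decrease to $8/25$. Thus $\frac{\pi^2}4A_j\ge7\pi^2/90>0.76$.

Expand $\psi=\sum\psi_j(r)w^j$, and let $d_j$ be the standard deviation of $\psi_j$ on $[0,1]$. By the Cauchy–Schwarz inequality, $|B_j|\le\sum_{i=0}^jd_id_{j-i}$. We have $d_0=\pi/\sqrt{12}<0.91$.

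The product formula for the cosine gives
$$\psi=\log2+\log(1-u^2)-Q(u^2),\qquad Q(y)=-\sum_{i\ge1}\log\Big(1-\frac y{(2i+1)^2}\Big).$$
Put $a_\pm=(1\pm r+r^2)/3$. Then $1\mp u=(1\mp r)(1-wa_\pm)/(1-w/3)$. So for $j\ge1$,
$$\psi_j=\text{const}-\frac{a_+^j+a_-^j}j-Q_j(r),\qquad Q_j(r)=[w^j]\,Q(u^2).$$
The polynomial $a_+^j+a_-^j$ has nonnegative coefficients, so its oscillation on $[0,1]$ is $1-3^{-j}$.

For $0\le r\le1$, both $Q$ and $u$ are series with nonnegative coefficients, so $Q_j\ge0$. At $w=3/2$ we have $u=2r-r^3$. Hence $u^2\le32/27$ and $u^2-r^2=r^2(1-r^2)(3-r^2)\le2/3$. On $[0,32/27]$,
$$Q'\le\frac{\pi^2/8-1}{1-32/243}<0.27.$$
It follows that $\sum_{j\ge1}Q_j\,(3/2)^j\le0.18$. In particular $Q_1\le0.12$, and $Q_j\le0.16/j$ for all $j$.

A standard deviation is at most half of the oscillation. Therefore $d_1\le0.4$, and $d_j\le0.58/j$ for all $j\geq1$. We obtain
$$|B_1|\le2(0.91)(0.4)<0.73,\qquad|B_2|\le2(0.91)(0.29)+(0.4)^2<0.73.$$
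For $j\ge3$ we use $\sum_{0<i<j}\frac1{i(j-i)}\le1$ and get $|B_j|\le\frac23(0.91)(0.58)+(0.58)^2<0.73$. ∎

By the lemma, $\frac{\pi^2}4A-B$ has positive coefficients at all $w^j$, $j\ge1$. All coefficients of $\rho$ are positive, and those of $w=\pi^2t+\cdots$ are nonnegative. So (4.2.1) gives $f_k^{(2)}>0$ for $k\ge1$. This completes the proof of Theorem 1.2.2.

**(4.3.2) Example.** We have $\rho=\pi+\frac23\pi^3t+\cdots$. Also $\psi_1=\frac13(r-r^3)\psi_0'$, so integration by parts gives $B_1=\int_0^1(r^2-\frac13)\psi_0^2\,dr$. This equals $\pi^2/30$, since $\int_0^1r^2\psi_0^2\,dr=11\pi^2/180$ by [BB]. Hence
$$f_1^{(2)}=\frac{\pi^4}{45}=2\zeta(4),\qquad f_1^{(*)}=\frac{\pi^4}9=10\,\zeta(4).$$

## 5. Consequences for the Chern numbers.

**(5.1) Positivity of the coefficients.** Substitute (1.3.1) into $H$. Then $H^{(2)}$ and $H^{(*)}$ become linear combinations of the series
$$\langle s^{i_1}Y_{j_1};\dots;s^{i_k}Y_{j_k}\rangle^{(2)}\qquad\text{and}\qquad\langle s^{i_1}Y_{j_1};\dots;s^{i_k}Y_{j_k}\rangle^{(*)}.$$
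We call them *blocks* of the first and second kind. Let $F=\langle Y_{j_1};\dots;Y_{j_k}\rangle$ and $i=i_1+\dots+i_k$. The first block is $F^{(2-i)}$ if $i\le2$. It is zero if $i>2$ or $k=0$. The second block is $F^{(*)}$ if $i=0$, and is zero otherwise. We discard the blocks which vanish for these reasons.

The *weight* of an entry $s^iY_j$ is $2j+1$. The entries $sY_0$ and $Y_1$ are called *elementary*.

**(5.1.1) Theorem.** *Let $\mu$ be a partition with $o$ odd parts, and let $a,b\ge0$, $a+b\ge1$. For $n\ge|\mu|$ let $C_n$ be the coefficient of $z_1^az_2^b$ in $P_{(2n-|\mu|,\mu)}$. If $o/2\le a\le|\mu|$, then $C_n>0$ for all sufficiently large $n$, and $C_n=n^{\theta+o(1)}$ with*
$$\theta=\tfrac12\big(3|\mu|-\max(o,\,2a-|\mu|)\big)+a+b-1.$$
*Otherwise $C_n=0$.*

**Proof.** By (1.3.2), $C_n$ is the coefficient of $q^n$ in a finite sum of terms. Each term is a rational multiple of a product of $a$ blocks of the first kind and $b$ blocks of the second kind. If the entries of a term have total weight $\Omega$, it contributes $O(n^{\Omega+a+b-1+\eta})$ by (1.2.2)(a).

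Suppose that all entries of a term are elementary. Then its rational factor is positive. By (1.2.2)(b,c), a block of weight $\omega$ has $N$th coefficient at least $cN^\omega$ for $N>N_0$, with $c>0$. In the convolution of the blocks, the summands having some index at most $N_0$ contribute $O(n^{\Omega+a+b-2+\eta})$. So for large $n$ the term contributes at least $c'n^{\Omega+a+b-1}$, with $c'>0$.

Suppose instead that a term has an entry $s^iY_j$ with $i+j\ge2$. Replace it by $i$ entries $sY_0$ and $j$ entries $Y_1$, in the same block and with the same variable $t_r$. This gives another term of our sum, which is not discarded. Its weight is larger by $i+j-1\ge1$.

So all terms of maximal weight are elementary, and they dominate the others. It remains to decide when elementary terms exist. Such a term has $i$ entries $sY_0$ and $j$ entries $Y_1$, with $i+2j=|\mu|$. They can produce the monomial $\prod t_r^{\mu_r}$ exactly when $i\ge o$. They can be distributed among the blocks exactly when $i\le2a$ and $i+j\ge a$. Thus the conditions are
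$$\max(o,\,2a-|\mu|)\le i\le\min(2a,|\mu|),\qquad i\equiv|\mu|\pmod2.$$
The left end of this interval has the required parity. So a solution exists if and only if $o\le2a$ and $a\le|\mu|$. The weight $i+3j=\frac12(3|\mu|-i)$ is largest at the left end, which gives $\theta$. ∎

**(5.1.2) Theorem.** *Let $\mu=(2k_1,\dots,2k_l)$ and $k=\sum k_r\ge1$. As $n\to\infty$, the coefficient of $z_1$ in $P_{(2n-2k,\mu)}$ is asymptotic to*
$$\frac{k!}{k_1!\cdots k_l!}\cdot\frac{f_k^{(2)}}{(3k)!\,\zeta(2k+2)}\;n^{k-1}\sigma_{2k+1}(n).$$
*The same holds for the coefficient of $z_2$, with $f_k^{(*)}$ in place of $f_k^{(2)}$.*

**Proof.** The terms of maximal weight add up to $\langle Y_1;\dots;Y_1\rangle^\bullet/\prod k_r!$. Apply (1.2.2). ∎

For example, by (4.3.2) the coefficients of $c_1^2(S)$ and $c_2(S)$ in $c_{2n-2}c_2[S^{[n]}]$ are asymptotic to $\frac13\sigma_3(n)$ and $\frac53\sigma_3(n)$.

**(5.2) A fixed surface.**

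**(5.2.1) Theorem.** *Let $S$ be a smooth projective surface with Chern numbers $c_1^2$ and $c_2>0$. For every partition $\mu$,*
$$\lim_{n\to\infty}\frac{c_{2n-|\mu|}c_\mu[S^{[n]}]}{n^{|\mu|}\,c_{2n}[S^{[n]}]}=\prod_r\,[t^{\mu_r}]\exp\Big(\frac{c_1^2}{c_2}\,t+\frac{4(c_1^2+5c_2)}{5c_2^2}\,t^2\Big).$$
*In particular, if $c_1^2>0$, then $c_{2n-|\mu|}c_\mu[S^{[n]}]>0$ for all large $n$.*

**Proof.** Separate the empty blocks in (1.3.2). The numerator is then the coefficient of $q^n$ in $\exp(c_2\mathcal E)\,R(q)$, where $R=\sum R_Nq^N$ is a finite linear combination of products of nonempty blocks. The coefficient of $q^n$ in $\exp(c_2\mathcal E)$ is $p(n)=c_{2n}[S^{[n]}]$.

Put $q=e^{-\tau}$ with $\tau\to0^+$. A block of weight $\omega$ is $O(\tau^{-\omega-1-\eta})$. For an entry $s^iY_j$ we have $2j+2\le2(i+2j)$, with equality only if the entry is elementary. So a product of blocks is $O(\tau^{1-2|\mu|-\eta})$, unless each block consists of one elementary entry.

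By (1.2.2)(b) and (4.3.2), these three blocks satisfy
$$\langle sY_0\rangle^{(2)}\sim\zeta(2)\tau^{-2},\qquad\langle Y_1\rangle^{(2)}\sim2\zeta(4)\tau^{-4},\qquad\langle Y_1\rangle^{(*)}\sim10\zeta(4)\tau^{-4}.$$
Hence $\sum|R_N|e^{-N\tau}=O(\tau^{-2|\mu|})$, and
$$\tau^{2|\mu|}R(e^{-\tau})\longrightarrow\prod_r\,[t^{\mu_r}]\exp\big(\zeta(2)c_1^2\,t+2\zeta(4)(c_1^2+5c_2)\,t^2\big).\tag{5.2.2}$$

By Meinardus' theorem [Me], $p(n)$ is asymptotic to a constant times $n^{-(c_2+3)/4}\exp\big(2\sqrt{\zeta(2)c_2n}\big)$. Take $\tau=\sqrt{\zeta(2)c_2/n}$. Then $p(n-N)/p(n)=e^{-N\tau}(1+o(1))$ uniformly for $N\le n^{3/5}$. Since $p$ is nondecreasing, for larger $N$ this ratio decays faster than any power of $n$. Therefore
$$\sum_NR_N\,\frac{p(n-N)}{p(n)}=R(e^{-\tau})+o(\tau^{-2|\mu|}).$$
The statement follows from (5.2.2) and the equality $2\zeta(4)/\zeta(2)^2=4/5$. ∎
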